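\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\bf Generic blow up and the lifespan of periodic anomalous waves\\ in the Ablowitz-Ladik lattice $AL_-$, for arbitrary period}

\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The lattice $AL_-$ is the Ablowitz-Ladik discretization of the defocusing nonlinear Schr\"odinger equation. Its solutions are global if no amplitude exceeds $1$. We first prove, for every period $M\ge3$, that this condition is also necessary up to a null set: among the data having at least one amplitude greater than $1$, an open set of full measure blows up in finite time, in both time directions, at a single site per period and at the rate $|T-t|^{-1}$. Then we consider a generic $O(\eps)$ perturbation of a background of amplitude $a>1$. For every $M\ge 3$ and all but countably many $a$, we compute the blow up time in elementary functions with error $o(1)$, together with the sequence of regular anomalous waves that precedes it. This sequence can be arbitrarily long when $M$ is odd and $a>\cot\frac{\pi}{M}\cot\frac{\pi}{2M}$, and has bounded length when $M$ is even or $a$ is below this threshold.
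\end{abstract}

\section{Introduction}

The Ablowitz-Ladik lattices $AL_\pm$ \cite{AL},
\begin{equation}\label{AL}
i\dot u_n-2u_n+(1\pm|u_n|^2)(u_{n+1}+u_{n-1})=0,\qquad u_n(t)\in\CC,\quad n\in\ZZ,
\end{equation}
are integrable, and their continuous limits are the focusing and the defocusing nonlinear Schr\"odinger (NLS) equations. This paper concerns $AL_-$ with $u_{n+M}=u_n$ and $M\ge3$.

We remove the term $-2u_n$ by multiplying $u_n$ by $e^{2it}$, and we write $v_n=\bar u_n$, $p_n=1-u_nv_n$. It is useful to let $(u,v)$ range over $\CC^{2M}$. The flow is then $\partial_t=i(\partial_+-\partial_-)$, where
\[
\partial_+u_n=p_nu_{n+1},\quad \partial_+v_n=-p_nv_{n-1},\quad
\partial_-u_n=-p_nu_{n-1},\quad \partial_-v_n=p_nv_{n+1}.
\]
These equations have the Lax form $\partial_\pm L_n=Q^\pm_{n+1}L_n-L_nQ^\pm_n$, with
\[
L_n=\begin{pmatrix}z&u_n\\ zv_n&1\end{pmatrix},\quad
Q_n^+=\begin{pmatrix}z-u_nv_{n-1}&u_n\\ zv_{n-1}&0\end{pmatrix},\quad
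Q_n^-=\begin{pmatrix}0&u_{n-1}/z\\ v_n&1/z-u_{n-1}v_n\end{pmatrix}.
\]
Along a solution of $AL_-$,
\begin{equation}\label{pdot}
\dot p_n=2p_n\,{\rm Im}\,[\bar u_n(u_{n+1}+u_{n-1})].
\end{equation}
Hence each $p_n$ keeps its sign, and data with $\max_n|u_n|\le1$ are global.

Outside this polydisc the behavior is different. A constant background of amplitude $a>1$ is unstable to all Fourier modes \cite{OY,CS}. Coppini and Santini \cite{CS} constructed the anomalous waves (AWs) generated by one and two modes, and found that they are singular on curves of the $(x,t)$ plane. By matched asymptotic expansions, carried out for $M=3$ and $M=5$, they argued that a generic small perturbation of the background blows up when the first AW appears. Two questions remain.\\
i) Is blow up generic for every period, and also far from the background?\\
ii) When does a perturbed background blow up? The singular curve of an AW may pass between the sites, and then later AWs have to be followed.

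We answer both. In \S2 we describe the periodic solutions as straight motions on real tori, and show that almost all of them are nonresonant. In \S3 we prove that an open set of full measure in $\{\max_n|u_n|>1\}$ blows up, and we determine the singularity (Theorem \ref{th1}). No smallness is assumed, and any number of the other sites may lie inside the unit disc. In \S4 we compute the blow up time of a perturbed background (Theorem \ref{th2}). The generic blow up predicted in \cite{CS} is thereby confirmed, with a correction: the first AW can be regular on the lattice with probability arbitrarily close to one. The Appendix contains the algebro-geometric constructions.

As far as we know, the other results on this problem are the following. Explicit solutions on a large background, both regular and singular, are studied in \cite{OY,Boadi}. Hennig, Karachalios, Mantzavinos, Mitsotakis and Prinari \cite{HKMMP} ask which behavior dominates outside the unit ball of $\ell^\infty$. They construct singular solutions with $|u_{\pm1}|=1$ and, by comparison with them, obtain a necessary condition for global existence. That theorem does not measure the set of global data. Hennig \cite{Hennig} gives blow up criteria on the infinite lattice when exactly one site is outside the disc. For the periodic Toda lattice with indefinite signs, the relation between blow up and theta divisors is studied in \cite{Kodama}.

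Several of our tools are borrowed. Theta function solutions of \eqref{AL} are known \cite{MEKL,GHMT}; we derive the version we need by the method of \cite{Mumford}. The link between the flows $\partial_\pm$ and the two-dimensional Toda lattice is due to Vekslerchik \cite{Vek}. The estimates of \S3.1 adapt Ahlfors' lemma \cite{Ahlfors} and Simpson's inequality, as used for Toda systems in \cite{LM}. The Lie algebra argument of \S5.2 is of Kazhdan-Margulis type \cite[\S5]{Deligne}. The reduction of a nearly degenerate theta series to its dominant terms follows the treatment of NLS by Grinevich and Santini \cite{GS}.

\section{Exact periodic solutions of $AL_-$ and their real tori}

\subsection{The theta function representation}

Let $g=M-1$ and $\cT=L_M\cdots L_1$. By induction on the number of factors,
\begin{equation}\label{entries}
\begin{aligned}
P&:=\cT_{11}+\cT_{22}=z^M+\textstyle\sum_{k=1}^g h_kz^k+1, & B&:=\cT_{12}=u_1z^{g}+\dots+u_M,\\
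F&:=\cT_{11}-\cT_{22}=z^M+\dots-1, & C&:=\cT_{21}=v_Mz^M+\dots+v_1z .
\end{aligned}
\end{equation}
Moreover $\det\cT=\Pi z^M$, with $\Pi=p_1\cdots p_M$. The vector $h=(h_1,\dots,h_g,\Pi)$ is conserved by $\partial_\pm$. We call $h\in\CC^M$ \emph{regular} if
\begin{equation}\label{R}
R:=P^2-4\Pi z^M=F^2+4BC
\end{equation}
has simple roots. Then $\Pi\ne0$, and the curve $\Gamma_h:\ y^2=R(z)$ has genus $g$. It carries the points $0_\pm=(0,\pm1)$, the points $\infty_\pm$ where $y\sim\pm z^M$, and the holomorphic differentials $\omega=(\omega_1,\dots,\omega_g)$, $\omega_k=z^{k-1}dz/y$.

Let $J_h$ be the variety of divisor classes of degree $g-1$, and let $\Theta\subset J_h$ consist of the effective classes. Recall that $\Theta$ is irreducible and is preserved by no nonzero translation. In particular, no nonzero constant vector field is everywhere tangent to it. With the origin at the Riemann class, $J_h$ is $\CC^g$ modulo the periods of $\omega$, and $\Theta$ is the reduced zero divisor of Riemann's function $\theta$ \cite{Fay}. Denoting by ${\bf e}_k$ the standard basis of $\CC^g$, put
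\[
U=\int_{0_+}^{\infty_-}\!\omega,\quad V=i({\bf e}_g+{\bf e}_1),\quad W={\bf e}_g-{\bf e}_1,\quad
\Theta_n=\Theta-nU,\quad \cS=\bigcup_n\Theta_n .
\]
If $\mu_1,\dots,\mu_g$ are the zeros of $B$, with a zero at infinity lifted to $\infty_+$, define
\begin{equation}\label{Abel}
D=\sum_{j=1}^g(\mu_j,F(\mu_j)),\qquad \cA(u,v)=[D-\infty_-]\in J_h .
\end{equation}

We call a datum $u$ \emph{admissible} if $h(u,\bar u)$ is regular and the $|u_n|$ are not all equal. The datum $(\frac12,0,\dots,0)$, for which $P=z^M+1$ and $\Pi=\frac34$, is admissible. So the other data lie in a proper real algebraic subset of $\CC^M$.

The following facts are proved in \S5.1.
\begin{itemize}
\item[(A)] Where $h$ is regular, the map $(u,v)\mapsto(h,\cA)$ is holomorphic, its fibres are the orbits $\{(cu,v/c):c\in\CC^*\}$, and $\cA\notin\cS$.
\item[(B)] $U$ has order exactly $M$, and $\partial_t\cA=V$.
\item[(C)] If $h$ comes from an admissible datum, there is a constant $c_h\neq0$ such that, with $x=\cA$,
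\begin{equation}\label{theta}
p_n=c_h\,\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad \tau_n=\theta(x+nU).
\end{equation}
As meromorphic functions of $x\in J_h$, the $p_n$ satisfy
\begin{equation}\label{Toda}
(\partial_V^2+\partial_W^2)\log p_n=4(p_{n+1}-2p_n+p_{n-1}).
\end{equation}
\end{itemize}
Let $x=\cA(u,\bar u)$ for an admissible datum. By (C), the solution stays finite until the line $x+tV$ reaches $\cS$. By (A), it cannot exist at that instant. Thus its forward lifespan is
\begin{equation}\label{life}
T=\inf\{t>0:\ x+tV\in\cS\}.
\end{equation}

\subsection{Nonresonance of almost all tori}

If $v=\bar u$, exchanging the rows and the columns of $L_n(z)$ gives $z\,\overline{L_n(1/\bar z)}$. Hence $h_{M-k}=\bar h_k$, while $\Pi$ is real, and $\Gamma_h$ has the antiholomorphic involution $\iota(z,y)=(1/\bar z,\bar y/\bar z^M)$. Since $\overline{\iota^*\omega_k}=-\omega_{M-k}$, the periods of the $\iota$-invariant cycles form a lattice of rank $g$ in the real space
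\[
\mathfrak t=\{x\in\CC^g:\ x_{M-k}=-\bar x_k\}.
\]
The image of $\mathfrak t$ in $J_h$ is therefore a compact real torus $K$ of dimension $g$. Both $V$ and $W$ belong to $\mathfrak t$. The invariant cycles have zero mutual intersection numbers, because $\iota$ reverses the orientation.

Call the datum \emph{nonresonant} if $\RR V$ is dense in $K$; every half line of $\RR V$ is then dense as well. For a resonant datum, Kronecker's theorem gives independent invariant cycles $\gamma_1,\dots,\gamma_{g-1}$ such that
\begin{equation}\label{det}
\det\Big(V,\oint_{\gamma_1}\omega,\dots,\oint_{\gamma_{g-1}}\omega\Big)=0 .
\end{equation}

The left side is locally a holomorphic function of $h$. Suppose that it vanishes identically. Continuing it along loops of regular values, we find that \eqref{det} still holds at a fixed $h$ after any monodromy transformation is applied to the cycles. We show in \S5.2 that the monodromy group is Zariski dense in $Sp(2g,\CC)$. This group is transitive on isotropic frames of $g-1$ vectors. So \eqref{det} holds for any $g-1$ of the cycles $\mathfrak a_1,\dots,\mathfrak a_g$ of a canonical basis. But their $g$ period vectors are a basis of $\CC^g$, and we obtain $V=0$, which is false.

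By (A), the map $(u,v)\mapsto(h,\cA)$ goes from dimension $2M$ to dimension $2M-1$ with one-dimensional fibres, so it is open. The determinant is then also a nonzero holomorphic function of $(u,v)$, and it vanishes on a null subset of the real form $v=\bar u$. There are countably many choices of charts and of cycles. We conclude that \emph{almost every datum is admissible and nonresonant}.

\section{Blow up at finite time outside the unit polydisc}

Fix an admissible nonresonant datum with $\max_n|u_n|>1$. In \S3.1 and \S3.2 we assume that $T=\infty$, and derive a contradiction. The idea is that a dense orbit also explores the direction $W$, so that the elliptic equation \eqref{Toda} can be used.

\subsection{A differential inequality}

Let $x=\cA(u,\bar u)$, $\TT=x+K$ and $\cZ=\TT\cap\cS$. The orbit $\{x+tV\}_{t\ge0}$ is dense in $\TT$ and misses $\cZ$. On $\TT\setminus\cZ$ each $p_n$ is continuous and nonzero. By density and \eqref{pdot}, it is real there and has the sign that it has at $t=0$. Define on $\TT\setminus\cZ$
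\[
e_n=\max(-p_n,0),\qquad E=\sum_{n=1}^Me_n>0,\qquad E_0=M(e_1\cdots e_M)^{1/M}.
\]
Here $E_0$ is a constant: it equals $M|\Pi|^{1/M}$ if all $|u_n|>1$, and $0$ otherwise. We have $E\ge E_0$, with equality only if all the $p_n$ are equal.

We first note that
\begin{equation}\label{proper}
E\to+\infty\quad\text{at every point of }\cZ .
\end{equation}
Otherwise, by density, $E$ would be bounded along a sequence $x+t_kV\to x_*\in\cZ$ with $t_k>0$. Since $|u_n|^2\le1+E$, a subsequence of $u(t_k)$ would converge. Its limit would have the same $h$, and $\cA=x_*$, against (A).

Restrict now to a plane $(t,s)\mapsto x'+tV+sW$, $x'\in\TT$, and let $\Delta=\partial_t^2+\partial_s^2$. If $e_n>0$, equation \eqref{Toda} and the bound $p_{n\pm1}\ge-e_{n\pm1}$ give $\Delta\log e_n\ge4(2e_n-e_{n+1}-e_{n-1})$. The logarithm of a sum of exponentials is convex, so
\[
\Delta\log E\ \ge\sum_{n:\,e_n>0}\frac{e_n}{E}\,\Delta\log e_n\ \ge\ \frac4E\sum_{n=1}^M(e_{n+1}-e_n)^2 .
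\]
The last sum is at least $(\max e_n-\min e_n)^2/M$. Also $\max e_n\ge E/M$ and $\min e_n\le E_0/M$. Therefore, off $\cZ$,
\begin{equation}\label{ineq}
\Delta\log E\ \ge\ \frac{4}{M^3}\,\frac{(E-E_0)^2}{E}.
\end{equation}

Take a closed disc of radius $r$ that misses $\cZ$. Let $\rho$ be the distance from its centre, and let $0<q<1$. At an interior maximum point of $(r^2-\rho^2)^2E$ we have $\Delta\log E\le8r^2/(r^2-\rho^2)^2$. At that point either $E\le E_0/q$, or \eqref{ineq} gives $(r^2-\rho^2)^2E\le2M^3r^2/(1-q)^2$. Hence
\begin{equation}\label{Ahl}
E(\text{centre})\le\max\Big\{\frac{E_0}{q},\ \frac{2M^3}{(1-q)^2r^2}\Big\}.
\end{equation}

\subsection{Blow up of nonresonant solutions}

We show in three steps that some plane misses $\cZ$ altogether, and that this is impossible.

\medskip\noindent
{\bf The set $\cZ$ has codimension at least two.} It is a proper real analytic subset of $\TT$, hence a countable union of analytic submanifolds. Suppose that one of them is a hypersurface. If $V$ is transversal to it somewhere, a short flow box through it has interior. The orbit enters this box at arbitrarily late times, and so meets $\cZ$. If $V$ is everywhere tangent, $\cZ$ contains a segment parallel to $V$. By analyticity it contains the whole line, which is dense, and so $\cZ=\TT$. Both cases are excluded.

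For each submanifold $\cZ'$ in the union, apply Sard's theorem to the map
\[
\cZ'\times\RR^2\to\TT,\qquad (x_*,t,s)\mapsto x_*-tV-sW .
\]
Its source has dimension at most $g$. So for almost every $x'\in\TT$ the closed set
\[
\cZ_0=\{(t,s)\in\RR^2:\ x'+tV+sW\in\cZ\}
\]
is countable. Fix such an $x'$.

\medskip\noindent
{\bf The set $\cZ_0$ is empty.} If not, it has an isolated point by Baire's theorem. Take this point as the origin, and let $\rho$ be the distance from it. By \eqref{Ahl}, $E=O(\rho^{-2})$. By \eqref{ineq}, the mean $m(\rho)$ of $\log E$ on the circle of radius $\rho$ is convex in $\log\rho$. Since $m\le-2\log\rho+O(1)$, convexity forces $\rho m'(\rho)\ge-2$. Green's formula now shows that $\Delta\log E$ is integrable on a punctured disc. As $\Delta\log E\ge4M^{-3}(E-2E_0)$, the function $E$ is integrable there too.

On the other hand, by \eqref{theta}, $E$ is a quotient of two analytic functions of $(t,s)$. Consider their lowest homogeneous parts. There is an integer $k$ such that, on all but finitely many lines through the origin, $E$ is asymptotic to a nonzero multiple of $\ell^k$, where $\ell$ is the signed coordinate on the line. Since $E>0$ on both sides of the origin, $k$ is even. By \eqref{proper}, $k<0$. Hence $k\le-2$, and integration in polar coordinates shows that $E$ is not integrable. This is a contradiction.

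\medskip\noindent
{\bf Conclusion.} Now \eqref{Ahl} holds for all discs of the plane. Letting $r\to\infty$ and then $q\to1$, we get $E=E_0$. So all the $p_n$ are equal on the plane. The plane is dense in $\TT$, so they are equal at $x$, and the datum is not admissible. This contradiction proves $T<\infty$. The same argument applies to negative times.

\subsection{The form of the singularity}

Let $\tau=\tau_1\cdots\tau_M$. The divisors $\Theta_1,\dots,\Theta_M$ are distinct by (B), and $V$ is not everywhere tangent to any of them. So the set $\{\tau=\partial_V\tau=0\}$ has codimension at least two in each $J_h$, and dimension at most $2M-3$ in the whole family.

By (A), the map $(u,v,t)\mapsto(h,\cA+tV)$, $t\in\CC$, has fibres of dimension at most two. The preimage of the above set is therefore analytic of dimension at most $2M-1$. Its points with $v=\bar u$ and $t\in\RR$ form a real analytic set of real dimension at most $2M-1$, which projects onto a null set of data.

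Thus, for almost every datum outside the polydisc, $T$ is a simple zero of $\tau(x+tV)$. Exactly one factor $\tau_m$ vanishes at $T$. By \eqref{theta}, $p_m$ has a double pole, $p_{m\pm1}$ have simple zeros, and the other $p_n$ are finite and nonzero.

This situation is open among admissible data. Indeed, for nearby data $\tau$ has exactly one zero in a small complex disc centred at $T$, and none on the rest of $[0,T]$. That zero is the only pole of $p_m$ in the disc. Since $p_m(\bar t)=\overline{p_m(t)}$, it is real. We have proved the following.

\begin{theorem}\label{th1}
Let $M\ge3$. The set $\{u\in\CC^M:\max_n|u_n|>1\}$ contains an open subset of full Lebesgue measure on which the $M$-periodic solution of $AL_-$ blows up at a finite positive time and at a finite negative time. If $T$ is either of these times, there are a site $m$ (mod $M$) and a constant $c>0$ such that, as $t\to T$,
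\[
|u_m(t)|\sim\frac{c}{|T-t|},\qquad |u_{m\pm1}(t)|\to1,
\]
while the other $|u_n|$ have finite limits different from $1$.
\end{theorem}

We remark that neither the threshold $1$ nor the exceptional null set can be removed. Data in the closed polydisc are global, and so are plane waves of any amplitude.

\section{AW recurrence and blow up time of a perturbed background}

Consider the Cauchy problem
\begin{equation}\label{Cauchy}
u_n(0)=a\Big(1+\eps\sum_{j=0}^{M-1}c_je^{i\kappa_jn}\Big),\qquad \kappa_j=\frac{2\pi j}{M},\quad a>1,\quad 0<\eps\ll1 ,
\end{equation}
with mode indices read modulo $M$. Let $b=\sqrt{a^2-1}$. For $1\le j\le g$ we use the parameters of \cite{CS}:
\[
\cos\phi_j=\frac ba\sin\frac{\kappa_j}2,\qquad 0<\phi_j<\frac\pi2,\qquad \sigma_j=2a^2\sin2\phi_j,
\]
\[
\alpha_j=\bar c_je^{i\phi_j}-c_{-j}e^{-i\phi_j},\qquad \beta_j=\bar c_{-j}e^{-i\phi_j}-c_je^{i\phi_j},
\]
and $G_j=\sin\phi_j/\cos(\kappa_j/2)>1$ for $j<M/2$. We also set
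\begin{equation}\label{xi}
\xi_j^+=\frac{-i\,\bar\alpha_j}{8\sin\phi_j\cos^2\phi_j},\qquad
\xi_j^-=\frac{i\,\bar\beta_j}{8\sin\phi_j\cos^2\phi_j},
\end{equation}
\[
\varrho_j=a\sin\phi_j+b\cos\frac{\kappa_j}2,\qquad \zeta_j=-b\varrho_je^{-i\kappa_j/2},\qquad
A_{jl}=\left|\frac{\zeta_j-\zeta_l}{\zeta_j-\bar\zeta_l}\right|^2 .
\]
From $1/\varrho_j=a\sin\phi_j-b\cos(\kappa_j/2)$ one sees that the $\varrho_j$ are positive and distinct, and that $A_{j,-j}=G_j^{-2}$ for $j<M/2$. Also $\sigma_{-j}=\sigma_j$ and $\xi^\pm_{-j}=\overline{\xi^\pm_j}$. The numbers $\xi_j^\pm$ with $1\le j\le M/2$, which are real if $j=M/2$, form real linear coordinates on the space of $(c_1,\dots,c_g)$.

The nonadmissible data lie in the zero set of a nonzero polynomial. For almost every $c=(c_j)$, its restriction to \eqref{Cauchy} is a nonzero polynomial in $\eps$. Then \eqref{Cauchy} is admissible for all small $\eps>0$, as we assume from now on.

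\subsection{The theta function near the background}

At $\eps=0$ we have $\cT=L^M$, and the eigenvalues $\zeta,\zeta'$ of $L$ solve $\zeta^2-(z+1)\zeta-b^2z=0$. At $z_j=-\varrho_j^2$ they are $\zeta_j,\bar\zeta_j$, whose $M$-th powers coincide. Hence
\[
B=a\,\frac{\zeta^M-\zeta'^M}{\zeta-\zeta'}=a\prod_{j=1}^g(z-z_j),\qquad
R=\big[(z+1)^2+4b^2z\big]\prod_{j=1}^g(z-z_j)^2 .
\]
The limit curve is rational, with coordinate $\zeta$ and $y=\zeta'^M-\zeta^M$. The points $0_+$ and $\infty_-$ are $\zeta=0$ and $\zeta=\infty$.

For small $\eps>0$, each $z_l$ splits into two branch points $\lambda_l,\lambda_l'$, and $B$ has one zero $\mu_l\to z_l$. Let $\lambda_0$ be one of the two remaining branch points. Let $\mathfrak a_l$ be the lift, around $\zeta=\zeta_l$, of a fixed small circle centred at $z_l$. Complete these cycles to a canonical basis. Modulo $\mathfrak a$-cycles, $\mathfrak b_l$ is the lift of a path from $\lambda_0$ to $\lambda_l$. Normalize the holomorphic differentials by $\oint_{\mathfrak a_l}\varpi_j=2\pi i\delta_{jl}$. In the corresponding coordinates
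\[
\theta(x)=\sum_{m\in\ZZ^g}e^{\frac12m\cdot\Omega m+m\cdot x},\qquad \Omega_{jl}=\oint_{\mathfrak b_l}\varpi_j .
\]
For such a basis, the Riemann class is $[\lambda_1+\dots+\lambda_g-\lambda_0]$ up to a half period in $\pi i\ZZ^g$ (\cite[Ch.~I]{Fay}, \cite[Ch.~IIIa]{Mumford}). If $D_l$ is the point of $D$ over $\mu_l$ at $t=0$, the initial phase is therefore
\begin{equation}\label{phase}
x\equiv\sum_{l=1}^g\int_{\lambda_l}^{D_l}\varpi-\int_{\lambda_0}^{\infty_-}\varpi\pmod{\pi i\ZZ^g}.
\end{equation}

\medskip\noindent
{\bf Wave numbers and growth rates.} The $\mathfrak a$-periods of $\omega$ are holomorphic in $h$ near the background value. At that value they form an invertible matrix of Vandermonde type. Hence $\varpi_j=\pi_j(z)dz/y$, where the polynomial $\pi_j$ is within $O(\eps)$ of its value at $\eps=0$. At $\eps=0$,
\begin{equation}\label{limitdiff}
\varpi_j=d\log\frac{\zeta-\zeta_j}{\zeta-\bar\zeta_j}.
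\end{equation}
Expanding at $\zeta=0$ and $\zeta=\infty$, the coefficients of $z^0$ and $z^{g-1}$ in $\pi_j$ are then $(\zeta_j-\bar\zeta_j)/z_j$ and $-(\zeta_j-\bar\zeta_j)$. So the $j$-th component of $V$ is
\[
\tilde\sigma_j=i(\zeta_j-\bar\zeta_j)(z_j^{-1}-1)+O(\eps)=\sigma_j+O(\eps).
\]
Likewise $e^{U_j}\to\bar\zeta_j/\zeta_j=e^{i\kappa_j}$.

\medskip\noindent
{\bf Periods and phases.} Put $d_l=(\lambda_l-\lambda_l')/2$. Over the disc around $z_l$ the curve is an annulus. It has a coordinate $\chi$, of order one on $\mathfrak a_l$, defined by
\[
z=\tfrac12(\lambda_l+\lambda_l')+\tfrac12(\chi+\chi^*),\qquad \chi^*=d_l^2/\chi .
\]
There $\varpi_j=f(z)\,d\chi/\chi$, with $f$ holomorphic and bounded uniformly in $\eps$. The mean of $f$ on $|\chi|=|d_l|$ is $\delta_{jl}$, so $f=\delta_{jl}+O(|\chi|+|\chi^*|)$. Integrating along that circle and then radially,
\begin{equation}\label{neck}
\int_{\lambda_l}^{\chi}\varpi_j=\delta_{jl}\log\frac{\chi}{d_l}+O(|\chi|+|\chi^*|).
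\end{equation}
Since $\Omega_{jl}\equiv2\int_{\lambda_0}^{\lambda_l}\varpi_j$ modulo $2\pi i$, formulas \eqref{limitdiff} and \eqref{neck} give
\[
|e^{\Omega_{jj}/2}|\asymp|d_j|,\qquad
\tilde A_{jl}:=e^{\Omega_{jl}}\to\exp\int_{\bar\zeta_l}^{\zeta_l}d\log\frac{\zeta-\zeta_j}{\zeta-\bar\zeta_j}=A_{jl}\quad(j\ne l).
\]
In particular the bounded period $MU$ lies in $2\pi i\ZZ^g$ for small $\eps$, and so $e^{U_j}=e^{i\kappa_j}$ exactly.

Put $\tilde\xi_j^\pm=e^{\Omega_{jj}/2\pm x_j}$. By \eqref{phase} and \eqref{neck}, $|\tilde\xi_j^+|\asymp|\chi(D_j)|$ and $|\tilde\xi_j^-|\asymp|\chi^*(D_j)|$. Both tend to zero, because $\mu_j,\lambda_j,\lambda_j'\to z_j$. The theta series takes the form
\begin{equation}\label{series}
\tau_n(t)=\sum_{m\in\ZZ^g}\ \prod_{j}(\tilde\xi_j^+)^{\frac{m_j(m_j+1)}2}(\tilde\xi_j^-)^{\frac{m_j(m_j-1)}2}e^{m_j(i\kappa_jn+\tilde\sigma_jt)}\prod_{j<l}\tilde A_{jl}^{m_jm_l}.
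\end{equation}

\medskip\noindent
{\bf Comparison with the initial datum.} Let $\eps'=\max|\tilde\xi_j^\pm|$, which tends to $0$. For complex $|t|\le1$,
\[
\tau_n=1+\sum_j\big(\tilde\xi_j^+e^{i\kappa_jn+\tilde\sigma_jt}+\tilde\xi_j^-e^{-i\kappa_jn-\tilde\sigma_jt}\big)+O(\eps'^2).
\]
We compute the $j$-th Fourier coefficients of $\log(-p_n)$ and of its time derivative at $t=0$ in two ways: from \eqref{theta}, and from \eqref{Cauchy} and \eqref{pdot}. After division by $-4\sin^2(\kappa_j/2)$ we obtain, up to $O(\eps^2+\eps'^2)$,
\[
\tilde\xi_j^++\tilde\xi^-_{-j}=-\eps\,\frac{c_j+\bar c_{-j}}{4\cos^2\phi_j},\qquad
\sigma_j(\tilde\xi_j^+-\tilde\xi^-_{-j})=-i\eps a^2(c_j-\bar c_{-j}).
\]
It follows that $\eps'=O(\eps)$, and then that
\begin{equation}\label{match}
\tilde\xi_j^\pm=\eps\,\xi_j^\pm+O(\eps^2),\qquad c_h=-b^2+O(\eps).
\end{equation}

\subsection{The sequence of AWs and the blow up time}

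We call \emph{appearance} a pair $(j,k)$ with $1\le j\le M/2$ and $k\ge0$, and we attach to it the scaled time $(2k+1)/\sigma_j$. We assume that these scaled times are distinct:
\begin{equation}\label{nonexc}
\sigma_j/\sigma_l\ \text{ is not a ratio of odd integers for }1\le j<l\le M/2 .
\end{equation}
Since $\sigma_j^2=16b^2\sin^2\frac{\kappa_j}2\,\big(1+b^2\cos^2\frac{\kappa_j}2\big)$, each ratio is strictly monotone in $a$. So \eqref{nonexc} excludes only countably many amplitudes. We order the appearances by their scaled times. We also assume that all $\xi_j^\pm\ne0$.

Fix an appearance $(j,k)$. For $1\le l\le g$, let $N_l$ be the number of positive odd integers smaller than $(2k+1)\sigma_l/\sigma_j$. It counts the earlier appearances of the mode $l$, and $N_{\pm j}=k$. Define
\begin{equation}\label{Z}
Z_{jk}=(\xi_j^+)^{k+1}(\xi_j^-)^k\prod_{l\ne j}A_{jl}^{N_l},\qquad Y=\eps^{2k+1}|Z_{jk}|\,e^{\sigma_jt},
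\end{equation}
\begin{equation}\label{f}
f_n(Y)=\begin{cases}1+2Y\cos(\kappa_jn+\arg Z_{jk})+Y^2/G_j^2,& j<M/2,\\[1mm]
1+Y\cos(\pi n+\arg Z_{jk}),& j=M/2 .\end{cases}
\end{equation}
For $j<M/2$, $f_n$ is proportional to $\cosh\log(Y/G_j)+G_j\cos(\kappa_jn+\arg Z_{jk})$. This is the denominator of the one-mode AW of \cite{CS}.

Cut $[0,\infty)$ at the midpoints between consecutive scaled times, and let $I$ be the closed interval belonging to $(j,k)$. We claim that, uniformly for $\vartheta:={\rm Re}\,t/|\log\eps|\in I$ and $|{\rm Im}\,t|\le1$,
\begin{equation}\label{dominant}
\frac{\tau_n(t)}{\text{term $N$ of \eqref{series}}}=f_n(Y)+o\big((1+|Y|)^{\deg f_n}\big).
\end{equation}

Indeed, consider the terms $N+m$. Those with $m_{\pm j}\in\{0,1\}$ and all other $m_l=0$ give $f_n$, each with relative error $o(1)$. This follows from \eqref{match}, from $\tilde A_{jl}\to A_{jl}$, and from $(\tilde\sigma_l-\sigma_l)t\to0$. For any $m$, the ratio of the term $N+m$ to the term $N$ is bounded by
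\[
{\rm const}^{|m|^2}\,\eps^{\sum_lm_l(m_l-\nu_l)},\qquad \nu_l=\sigma_l\vartheta-2N_l .
\]
On $I$, the number $\nu_l$ stays in a compact subset of $(-1,1)$ if $l\ne\pm j$, and of $(-1,3)$ if $l=\pm j$. So there is $\delta>0$ such that, for integer $m_l$,
\[
m_l(m_l-\nu_l)\ge\begin{cases}\delta m_l^2,& l\ne\pm j,\\ \min(0,1-\nu_j)+\delta m_l(m_l-1),& l=\pm j .\end{cases}
\]
Since $\eps^{\min(0,1-\nu_j)}\asymp1+|Y|$, the remaining terms add up to $O\big(\eps^\delta(1+|Y|)^{\deg f_n}\big)$. This proves \eqref{dominant}.

Call the appearance \emph{singular} if some $f_n$ has a positive root, and \emph{regular} otherwise. In the singular case, let $Y_{jk}$ be the least such root. If $j=M/2$, then $Z_{jk}$ is real, the appearance is always singular, and $Y_{jk}=1$. If $j<M/2$, put
\[
\gamma_{jk}=-\min_n\cos(\kappa_jn+\arg Z_{jk}).
\]
The appearance is then singular exactly when $G_j\gamma_{jk}\ge1$, and
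\begin{equation}\label{Yjk}
1/Y_{jk}=\gamma_{jk}+\sqrt{\gamma_{jk}^2-G_j^{-2}} .
\end{equation}
More precisely, $f_n$ has a positive root exactly when $\kappa_jn+\arg Z_{jk}$ is within
\begin{equation}\label{psi}
\psi_j:=\arccos\frac1{G_j}=\arctan\Big(\frac1a\tan\frac{\kappa_j}2\Big)<\frac{\kappa_j}2
\end{equation}
of $\pi$, modulo $2\pi$. In all cases, two adjacent sites never both have a positive root.

Now $\arg Z_{jk}=\arg\xi_j^++k\arg(\xi_j^+\xi_j^-)$. For almost every $c$, no appearance has $G_j\gamma_{jk}=1$, and $\arg(\xi_1^+\xi_1^-)/\pi$ is irrational. Then $\arg Z_{1k}$ is dense on the circle, and there is a first singular appearance $(j,k)$.

For each of the finitely many earlier appearances, $f_n(Y)\ge{\rm const}\,(1+Y)^2$ on $Y\ge0$. By \eqref{dominant}, no $\tau_n$ vanishes on their time intervals. For $(j,k)$ itself, all the $f_n$ are positive on $[0,Y_{jk})$. At $Y_{jk}$ some $f_m$ has a simple zero, while $f_{m\pm1}\ne0$. By Hurwitz's theorem, $\tau_m$ has exactly one zero in a small complex disc around the corresponding time, at distance $o(1)$ from the centre, and $\tau_{m\pm1}$ have none. This zero is the only pole of $p_m$ in the disc, so it is real. Using \eqref{life} and \eqref{theta}, we arrive at the following result.

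\begin{theorem}\label{th2}
Let $M\ge3$, and let $a>1$ satisfy \eqref{nonexc}. For almost every $c\in\CC^M$ there is a first singular appearance $(j,k)$, and the solution of $AL_-$ with datum \eqref{Cauchy} blows up at the time
\begin{equation}\label{Teps}
T_\eps=\frac1{\sigma_j}\log\frac{Y_{jk}}{\eps^{2k+1}|Z_{jk}|}+o(1),\qquad\eps\to0 .
\end{equation}
For every $\delta>0$, uniformly in $0\le t\le T_\eps-\delta$,
\[
|u_n(t)|^2-1=(a^2-1)\,\frac{f_{n+1}(Y)f_{n-1}(Y)}{f_n(Y)^2}\,\big(1+o(1)\big),
\]
where $f_n$ and $Y$ belong to the appearance whose interval contains $t/|\log\eps|$.
\end{theorem}

We remark that, when \eqref{nonexc} fails, several modes can appear together, and we do not claim \eqref{Teps}. Theorem \ref{th1} has no such restriction.

\subsection{Even and odd periods}

We keep the assumptions of Theorem \ref{th2}.

\medskip\noindent
{\bf The case of even $M$.} The appearance $(M/2,0)$ is singular, and $\sigma_{M/2}=4b$. So the number of regular AWs is bounded independently of $c$, and $T_\eps\le|\log\eps|/(4b)+O(1)$.

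\medskip\noindent
{\bf The case of odd $M$.} The angles $\kappa_jn$ are the vertices of a regular polygon with $M_j=M/\gcd(j,M)$ sides. By \eqref{psi}, the values of $\arg Z_{jk}$ giving a singular appearance fill the fraction $\min(1,M_j\psi_j/\pi)$ of the circle. The product $M_j\psi_j$ is largest at $j=(M-1)/2$. There it is less than $\pi$ exactly when
\[
a>a_M:=\cot\frac\pi M\,\cot\frac\pi{2M}.
\]
If $a<a_M$, blow up occurs no later than the first appearance of that mode. If $a>a_M$, every mode has an open arc of regular phases. Choose each $\arg\xi_j^+$ in such an arc, and each $\arg(\xi_j^+\xi_j^-)$ small enough. Then, for any prescribed number, at least that many regular AWs precede blow up on a set of perturbations of positive measure.

\medskip\noindent
{\bf The case $M=3$.} Here \eqref{nonexc} is empty and $a_3=1$. The centre $Y=G_1$ of the first AW coincides with the time $t^{(1)}$ obtained in \cite{CS}. If the $c_j$ are independent standard complex Gaussians, $\arg\xi_1^+$ is uniformly distributed. So, as $\eps\to0$, the solution survives the first AW with probability
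\[
1-\frac3\pi\arctan\frac{\sqrt3}{a}.
\]
This equals $1/2$ at $a=3$ and tends to $1$ as $a\to\infty$. Blow up is generic because the position of the AW drifts from one appearance to the next, until the singular curve meets a site.

\section{Appendix. Linearization and monodromy}

\subsection{Proof of (A), (B) and (C)}

Fix a regular $h$ whose level set $X_h\subset\CC^{2M}$ is not empty.

\medskip\noindent
{\bf The divisor.} By \eqref{R}, $B\not\equiv0$. Regard $F$ and $zB$ as binary forms of degrees $M$ and $M+1$. By \eqref{entries} and \eqref{R}, the form $zB$ divides the form $R-F^2$ of degree $2M$. Hence the equations $zB=0$, $y=F$ define a divisor on $\Gamma_h$, namely
\[
\hat D=D+0_-+\infty_+ .
\]
It depends algebraically on $(u,v)$, and it projects isomorphically onto the zero scheme of $zB$. Equivalently, it contains no fibre of $z$. For any divisor of degree $M+1$ containing no fibre, Hermite interpolation gives a unique form of degree $M$ that agrees with $y$ on it. This form depends continuously on the divisor, and for $\hat D$ it is $F$.

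Thus $D$ contains no fibre, so it is nonspecial, and it contains neither $\infty_-$ nor $0_+$. Since $\cA=[D-\infty_-]$ and $\cA+U=[D-0_+]$, we get
\begin{equation}\label{avoid}
\cA\notin\Theta_0\cup\Theta_1 .
\end{equation}

The class $\cA$ determines $D$. Hence it determines $F$, then $B$ up to a factor, and then $C$ by \eqref{R}. In turn $\cT$ determines $(u,v)$: read $u_1,v_1$ from \eqref{entries}, multiply on the right by $L_1^{-1}$, and repeat. So the fibres of $\cA$ are the $\CC^*$-orbits.

Every component of $X_h$ has dimension at least $M=g+1$, and therefore has dense image in $J_h$. Each $p_n$ is constant on the fibres of $\cA$, so it descends to a rational function on $J_h$.

\medskip\noindent
{\bf The flows.} By continuity in $(u,v)$, it is enough to compute here and in the next step at generic points. The equation $\partial_\pm\cT=[Q_1^\pm,\cT]$ gives
\[
\partial_+\mu_j=\frac{u_1F(\mu_j)}{B'(\mu_j)},\qquad
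\partial_-\mu_j=\frac{u_MF(\mu_j)}{\mu_jB'(\mu_j)} .
\]
By the residue theorem and \eqref{entries},
\[
\partial_+\cA_k=\sum_j\frac{u_1\mu_j^{k-1}}{B'(\mu_j)}=\delta_{kg},\qquad
\partial_-\cA_k=\sum_j\frac{u_M\mu_j^{k-2}}{B'(\mu_j)}=-\delta_{k1}.
\]
So $i(\partial_+-\partial_-)=\partial_V$, $\partial_++\partial_-=\partial_W$ and $4\partial_+\partial_-=\partial_V^2+\partial_W^2$ on $J_h$. Equation \eqref{Toda} now follows from
\[
\partial_+\log p_n=u_nv_{n-1}-u_{n+1}v_n,\qquad \partial_-(u_{n+1}v_n)=p_n-p_{n+1}.
\]

\medskip\noindent
{\bf The shift.} The eigenvector of $\cT$ with eigenvalue $(P-y)/2$ is $(1,\varphi)^T$, where
\[
\varphi=-\frac{F+y}{2B}=\frac{2C}{F-y}.
\]
Its finite poles form $D$. Denote by a prime the objects of the shifted sequence, for which $\cT'=L_1\cT L_1^{-1}$. Then $L_1(1,\varphi)^T=(z+u_1\varphi)(1,\varphi')^T$.

Over $z\ne0,\infty$ the matrix $L_1$ is invertible, so there $z+u_1\varphi$ has divisor $D'-D$. This function behaves as $p_1z$ at $0_+$, equals $u_1/u_M$ at $0_-$, and has a simple pole at $\infty_-$. Its order at $\infty_+$ is zero, since the total degree is zero. Hence $\cA'=\cA+U$, and $p_n(x)=p_0(x+nU)$. Applying \eqref{avoid} to all shifts completes the proof of (A).

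The function $P-y$ has divisor $M(0_+-\infty_-)$, so $MU=0$. A function of degree at most $g$ on a hyperelliptic curve depends on $z$ alone, so $kU\ne0$ for $0<k<M$. This completes the proof of (B).

\medskip\noindent
{\bf The poles.} Let $\cA$ tend to a point outside $\Theta_0\cup\Theta_1$. No limit of $D$ contains $\infty_-$ or $0_+$. Nor does it contain a fibre of $z$, since all fibres are equivalent to $\infty_++\infty_-$. So the limit of $\hat D$ contains no fibre, and $F$ stays bounded. By \eqref{R}, so does $BC$.

For polynomials of bounded degree, $\|B\|\,\|C\|\le{\rm const}\,\|BC\|$. Hence $u_1v_1$ and $u_Mv_M$ stay bounded. By shifting, $p_n$ is holomorphic off $\Theta_{n-1}\cup\Theta_n$, and also off $\Theta_n\cup\Theta_{n+1}$. Since $M\ge3$, we have $\Theta_{n-1}\ne\Theta_{n+1}$. So the only possible polar divisor of $p_n$ is $\Theta_n$.

If $h$ comes from an admissible datum, $p_0$ is not constant, and it does have a pole along $\Theta$. Let $k_n$ be the order of $p_n$ along $\Theta$. At a generic point of $\Theta$ we have $\partial_+\theta\,\partial_-\theta\ne0$, and near it \eqref{Toda} reads
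\[
-k_n\frac{\partial_+\theta\,\partial_-\theta}{\theta^2}+O(\theta^{-1})=p_{n+1}-2p_n+p_{n-1}.
\]
For $n=0$ this gives $k_0=-2$ and $p_0\sim-\partial_+\theta\,\partial_-\theta/\theta^2$. The other equations then give $k_{\pm1}=1$, and $k_n=0$ for the remaining $n$ modulo $M$.

No $p_n$ vanishes off $\cS$, because their product is $\Pi\ne0$. So the divisor of $p_n$ is $\Theta_{n+1}+\Theta_{n-1}-2\Theta_n$, which is \eqref{theta}. This proves (C).

\subsection{The monodromy group of the spectral curves}

The regular values of $h$ form a connected Zariski open subset of $\CC^M$. Take the base point $P=z^M+1$, $0<\Pi<1$. The branch points are $z=e^{i\vartheta}$ with $\cos^2(M\vartheta/2)=\Pi$. They cut the unit circle into $2M$ arcs, centred alternately at the roots of $z^M=-1$ and of $z^M=1$.

Call the lifts of these arcs $\gamma_1,\delta_1,\dots,\gamma_M,\delta_M$, in this order. Only consecutive cycles meet. We orient them so that $\gamma_j\cdot\delta_j=1$ and $\gamma_{j+1}\cdot\delta_j=-1$ for $1\le j\le g$.

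At $\Pi=1$ we have $R=(z^M-1)^2$, and the $\delta_j$ vanish. The critical value of $R$ near a root of unity $z$ has differential $4\big(\sum_kz^kdh_k-d\Pi\big)$ there. These $M$ differentials are independent, so each critical value can be made to encircle zero on its own. By the Picard-Lefschetz formula, the monodromy group contains the transvection along each $\delta_j$.

At $\Pi=0$ all the $\gamma_j$ vanish. A loop around $\Pi=0$ gives the product of the transvections along them. Conjugating by this product, we obtain the transvections along
\[
\delta_j'=\delta_j\pm(\gamma_j-\gamma_{j+1}),\qquad 1\le j\le g,
\]
with a sign independent of $j$.

We have $\delta_j\cdot\delta_k=\delta_j'\cdot\delta_k'=0$. Up to sign, $(\delta_j'\cdot\delta_k)_{j,k\le g}$ is the tridiagonal matrix with entries $-1,2,-1$, which is invertible. So the $2g$ cycles $\delta_j,\delta_j'$ are a basis of $H=H_1(\Gamma_h,\CC)$. Moreover the graph joining two of them when their intersection number is nonzero is connected.

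Identify $\mathfrak{sp}(H)$ with ${\rm Sym}^2H$. The Lie algebra $\mathfrak g$ of the Zariski closure of the monodromy group contains the logarithm of each of these transvections, that is, the square of each basis cycle. The bracket satisfies
\[
[\alpha^2,\beta^2]=4(\alpha\cdot\beta)\,\alpha\beta,\qquad
[\alpha\beta,\gamma^2]=2(\alpha\cdot\gamma)\,\beta\gamma+2(\beta\cdot\gamma)\,\alpha\gamma .
\]
The first identity puts the product of two adjacent basis cycles in $\mathfrak g$. The second, by induction on the distance in the graph, does the same for any two basis cycles. Hence $\mathfrak g=\mathfrak{sp}(H)$, and the monodromy group is Zariski dense in $Sp(2g,\CC)$.

\end{document}
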